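\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{question}[theorem]{\bf Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\klie}{\mathfrak{k}}
\newcommand{\mlie}{\mathfrak{m}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\imag}{\mathbf{i}}
\newcommand{\KG}{K\backslash G}
\newcommand{\bd}{\partial_{\infty}}

\title[A short proof of the polystability criterion]
{A short proof of the Hilbert--Mumford criterion for polystability
in Kaehler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

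\begin{document}

\begin{abstract}
Let the complexification $G$ of a compact connected Lie group $K$
act holomorphically on a Kaehler manifold, the action of $K$ being
Hamiltonian with moment map $\mu$. Mundet i Riera described the
$G$-orbits meeting $\mu^{-1}(0)$ by means of their maximal weights,
seen as functions on the boundary at infinity of $\KG$. We prove his
theorem by minimizing the integral of the moment map on large balls
of $\KG$ and applying the triangle inequality. The argument treats
stable and polystable points at once, involves no reduction to a
subgroup or to a submanifold, and needs no growth condition on the
action or on $\mu$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Kaehler manifold, which need not be compact or complete,
and let $K$ be a compact connected Lie group, with Lie algebra
$\klie$ and complexification $G$. Suppose that $G$ acts
holomorphically on $X$, and that the action of $K$ preserves the
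Kaehler form and has an equivariant moment map $\mu:X\to\klie^*$. The
points of the Kaehler quotient of $X$ correspond to the $G$-orbits on
which $\mu$ has a zero, so one is led to ask:

\begin{question}
\label{q:main}
How can one decide, for a given $x\in X$, whether $\mu$ vanishes
somewhere on $G\cdot x$?
\end{question}

By analogy with the Hilbert--Mumford criterion, one looks for an
answer in terms of the maximal weights
$$\lambda(x;s)=\lim_{t\to\infty}\la\mu(e^{\imag ts}\cdot x),s\ra
\in\RR\cup\{\infty\},\qquad s\in\klie.$$
These must be nonnegative, but that does not suffice. For instance,
let the circle act on $\CC$ by rotations, with $\mu(0)=0$. The
weights of a point $x\neq 0$ are $0$ in one direction and $\infty$ in
the other, and its orbit misses $\mu^{-1}(0)$. What distinguishes the
origin is that its weights vanish in both directions.

Question \ref{q:main} was answered by Mundet i Riera \cite{M1} for
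points with finite stabilizer, and by Teleman \cite{T} for
energy-complete actions, through a condition which includes
reductivity of the Lie algebra of the stabilizer. Later Mundet i
Riera \cite{M2} found a criterion that refers only to the weights. To
state it, fix an $\Ad$-invariant scalar product on $\klie$. Then $\KG$
is a Hadamard manifold, and each point of its boundary at infinity is
the endpoint $e_s$ of the ray $t\mapsto[e^{\imag ts}]$ for a unique
unit vector $s\in\klie$. The weights of $x$ form a function
$$\lambda_x:\bd(\KG)\to\RR\cup\{\infty\},\qquad
\lambda_x(e_s)=\lambda(x;s),$$
whose intrinsic definition is recalled in Section \ref{s:weights}.
Two boundary points are \emph{geodesically connected} if they are the
two ends of a geodesic. Following \cite{M2}, we call $x$
\emph{analytically stable} if $\lambda_x>0$ everywhere, and
\emph{analytically polystable} if $\lambda_x\geq 0$ everywhere and
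every zero of $\lambda_x$ is geodesically connected to a zero of
$\lambda_x$.

\begin{theorem}
\label{thm:main}
The following holds for every $x\in X$, with stabilizer
$G_x\subset G$.
\begin{enumerate}
\item Analytic stability and analytic polystability of $x$ depend
only on the orbit $G\cdot x$.
\item Any two zeros of $\mu$ in $G\cdot x$ lie in the same $K$-orbit.
\item The point $x$ is analytically stable exactly when $\mu$ has a
zero in $G\cdot x$ and $G_x$ is finite.
\item The point $x$ is analytically polystable exactly when $\mu$ has
a zero in $G\cdot x$. Such points have reductive stabilizer.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{M2}, where it is proved assuming that the
vector fields of the action grow at most linearly on $X$ and that
$\mu$ grows at most quadratically. The purpose of this note is to
give a simpler proof, which does not use these assumptions.

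The substance of the theorem is that the orbit of an analytically
polystable point contains a zero of $\mu$. In \cite{M2} the stable
case is settled first, by a degree argument. In general one selects a
zero $e_s$ of $\lambda_x$ for which $s$ generates a torus of the
largest possible dimension, shows that this dimension is invariant
under the action of $G$ on the boundary, and finds a point of
$G\cdot x$ fixed by such a torus $T$. This point is shown to be
stable for the action of $Z_K(T)/T$ on the fixed locus $X^T$, and the
moment map of that action is finally compared with $\mu$. Later
treatments of the criterion keep the reduction to a centralizer. This
is so for the abstract version of Biliotti and Ghigi \cite{BG}, which
assumes a Lipschitz condition (see also the introduction of
\cite{BZ}), and for the version of Biliotti and Windare \cite{BW} for
real reductive groups, which assumes linear growth. For compact $X$, a
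related criterion involving the limits of $e^{\imag ts}\cdot x$ in $X$
is given in \cite{GRS}, where the main tool is the gradient flow of
$|\mu|^2$.

Here all of these steps are replaced by a single argument, in which
neither $X$ nor the group appears (Proposition \ref{prop:minimum}).
The function $\lambda_x$ is the slope at infinity of a convex function
$\psi_x$ on $\KG$, and we need $\psi_x$ to have a minimum. If it has
none, its minima on larger and larger balls lie on the bounding
spheres, and accumulate at a point $y$ at infinity with
$\lambda_x(y)\leq 0$. Polystability provides a zero $y'$ of
$\lambda_x$ geodesically connected to $y$. Moving towards $y'$ does not
increase $\psi_x$, and it pushes these minima into the interior of
their balls, which is absurd.

The ingredients have precedents. The use of the convex function
$\psi_x$ goes back to Kempf and Ness \cite{KN}, and in the present
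setting to \cite{M1}. Its slopes are instances of the asymptotic
slopes used to study stability in \cite{KLM}. Lemma \ref{lemma:slope},
which makes the growth conditions unnecessary, is essentially
\cite[Lemma 2.10]{KL}. In Euclidean space Proposition
\ref{prop:minimum} is classical \cite[Theorem 27.1]{R}. In general it
could be deduced by applying to sublevel sets a result of Caprace and
Monod on nested convex sets and the Tits angle
\cite[Proposition 3.2]{CM}, and our point $y$ is the one which their
proof constructs; we give a direct proof that uses no angles. The
arguments for (1), (2), the reductivity of $G_x$ and the easy
implications in (3) and (4) are the usual ones, as in \cite{M2,S}.
What we add is the observation that the criterion follows directly
from this property of convex functions. None of the results just
quoted is assumed below: we rely only on the Cartan decomposition and
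on the textbook facts listed in Section \ref{ss:boundary}.

Section \ref{s:convex} deals with convex functions on Hadamard
manifolds, Section \ref{s:weights} identifies the maximal weights with
the slopes of $\psi_x$, and Section \ref{s:proof} contains the proof
of Theorem \ref{thm:main}.

\section{The symmetric space $\KG$ and its convex functions}
\label{s:convex}

\subsection{The boundary at infinity}
\label{ss:boundary}
Let $M$ be a Hadamard manifold, that is, a complete simply connected
Riemannian manifold of nonpositive curvature, and let $d$ be its
distance. Geodesics have unit speed unless we say otherwise, and a ray
is a geodesic defined on $[0,\infty)$. Two rays $\gamma_0,\gamma_1$
are equivalent if $d(\gamma_0(t),\gamma_1(t))$ is bounded. The set of
classes is $\bd M$, and the class of $\gamma$ is written
$\gamma(\infty)$. The ends $\gamma(\pm\infty)$ of a geodesic
$\gamma:\RR\to M$ are the classes of the rays $t\mapsto\gamma(\pm t)$.
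We use the following facts (see \cite[Chapters II.1, II.2, II.4 and
II.8]{BH}).
\begin{itemize}
\item[(a)] Closed balls are compact, any two points are joined by a
geodesic segment, and all geodesics minimize length.
\item[(b)] If $c_0,c_1$ are geodesics of arbitrary constant speeds,
then $t\mapsto d(c_0(t),c_1(t))$ is convex.
\item[(c)] For any $p\in M$ and $y\in\bd M$ there is a unique ray
$\gamma$ with $\gamma(0)=p$ and $\gamma(\infty)=y$.
\end{itemize}
In the situation of (c) we put $\Phi^y_t(p)=\gamma(t)$ for $t\geq 0$.
Thus $\Phi^y_t$ moves each point a distance $t$ towards $y$. A bounded
convex function on $[0,\infty)$ is nonincreasing, so (b) gives
\begin{equation}
\label{eq:contract}
d(\Phi^y_t(p),\Phi^y_t(q))\leq d(p,q).
\end{equation}

Our example is $M=\KG$. By the Cartan decomposition,
$(k,s)\mapsto ke^{\imag s}$ is a diffeomorphism $K\times\klie\to G$.
The scalar product on $\klie$ determines a metric on $\KG$ invariant
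under the right action $[h]\cdot g=[hg]$ of $G$. With this metric
$\KG$ is a Hadamard manifold, and its geodesics are the curves
$t\mapsto[e^{\imag ts}g]$ with $g\in G$, $s\in\klie$ and $|s|=1$ (see
for example the appendices of \cite{GRS}). Since $G$ acts by
isometries, it also acts on $\bd(\KG)$, and it preserves the relation
of being geodesically connected.

\subsection{Slopes at infinity}
Let $f:M\to\RR$ be continuous and convex, meaning that its restriction
to each geodesic is convex. Along a ray $\gamma$ the quotient
$(f(\gamma(t))-f(\gamma(0)))/t$ is nondecreasing, so $f(\gamma(t))/t$
has a limit in $\RR\cup\{\infty\}$ as $t\to\infty$.

\begin{lemma}
\label{lemma:slope}
The slope $f_{\infty}(y)=\lim_{t\to\infty}f(\gamma(t))/t$ depends only
on the point $y=\gamma(\infty)$. For all $p\in M$ and $t>0$ we have
\begin{equation}
\label{eq:descent}
f(\Phi^y_t(p))\leq f(p)+t\,f_{\infty}(y).
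\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma_0,\gamma_1$ be equivalent rays and fix $t>0$. For $T>t$
let $c_T:[0,T]\to M$ be the constant speed geodesic from $\gamma_0(0)$
to $\gamma_1(T)$. By (b) and the convexity of $f$,
\begin{align*}
d(c_T(t),\gamma_0(t))&\leq\frac{t}{T}\,d(\gamma_1(T),\gamma_0(T)),\\
f(c_T(t))&\leq\Big(1-\frac{t}{T}\Big)f(\gamma_0(0))
+\frac{t}{T}\,f(\gamma_1(T)).
\end{align*}
As $T\to\infty$ the first line shows that $c_T(t)\to\gamma_0(t)$, so
the second gives
$$f(\gamma_0(t))\leq f(\gamma_0(0))
+t\lim_{T\to\infty}\frac{f(\gamma_1(T))}{T}.$$
Hence the slope along $\gamma_0$ is at most the slope along
$\gamma_1$. By symmetry they are equal, and the last inequality is
then (\ref{eq:descent}).
\end{proof}

\subsection{Geodesically connected points and existence of minima}

\begin{prop}
\label{prop:minimum}
Let $f:M\to\RR$ be continuous and convex. Suppose that every
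$y\in\bd M$ with $f_{\infty}(y)\leq 0$ is geodesically connected to
some $y'$ with $f_{\infty}(y')\leq 0$. Then $f$ attains its minimum.
\end{prop}

\begin{proof}
Assume that it does not. By convexity, $f$ then has no local minimum
either. Fix $o\in M$ and, for each integer $n\geq 1$, let $p_n$
minimize $f$ on the closed ball of radius $n$ about $o$. No interior
point of the ball can be a minimizer, so
\begin{equation}
\label{eq:interior}
f(q)>f(p_n)\qquad\text{whenever }d(q,o)<n.
\end{equation}
In particular $d(p_n,o)=n$, and $p_n=\eta_n(n)$ for a ray $\eta_n$
issuing from $o$. Restrict $n$ to a subsequence along which the unit
vectors $\eta_n'(0)$ converge, so that $\eta_n$ converges pointwise to
a ray $\eta$. Since $f(p_n)\leq f(o)$, convexity gives
$f(\eta_n(t))\leq f(o)$ for $0\leq t\leq n$. Therefore
$f(\eta(t))\leq f(o)$ for all $t\geq 0$, and $y=\eta(\infty)$
satisfies $f_{\infty}(y)\leq 0$.

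By hypothesis there is a geodesic $\gamma$ with $\gamma(\infty)=y$
whose other end $y'=\gamma(-\infty)$ satisfies $f_{\infty}(y')\leq 0$.
Let $C=d(o,\gamma(0))$, fix $t>2C$, and put
$$q_n=\Phi^{y'}_t(p_n).$$
By (\ref{eq:descent}) we have $f(q_n)\leq f(p_n)$. Now $\Phi^y_t$
sends $o$ to $\eta(t)$ and $\gamma(0)$ to $\gamma(t)$, while
$\Phi^{y'}_t$ sends $\gamma(t)$ back to $\gamma(0)$. So
(\ref{eq:contract}) gives
$$d(\eta(t),\gamma(t))\leq C,\qquad
d(q_n,\gamma(0))\leq d(p_n,\gamma(t)).$$
For $n\geq t$ it follows that
\begin{align*}
d(q_n,o)&\leq d(p_n,\gamma(t))+C\\
&\leq d(p_n,\eta(t))+2C\\
&\leq (n-t)+d(\eta_n(t),\eta(t))+2C.
\end{align*}
Since $t>2C$ and $\eta_n(t)\to\eta(t)$, we get $d(q_n,o)<n$ for large
$n$. This contradicts (\ref{eq:interior}).
\end{proof}

\section{Maximal weights as slopes at infinity}
\label{s:weights}

Let $\omega$ be the Kaehler form of $X$, $I$ its complex structure and
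$\la\cdot,\cdot\ra=\omega(\cdot,I\cdot)$ its metric. For $u\in\glie=
\klie\oplus\imag\klie$ let $\xi_u$ be the vector field on $X$ with flow
$z\mapsto e^{tu}\cdot z$, so that $\xi_{\imag u}=I\xi_u$. For
$s\in\klie$ write $\mu_s=\la\mu,s\ra$. The moment map satisfies
$d\mu_s=\omega(\xi_s,\cdot)$ and
$\mu_s(k\cdot z)=\mu_{\Ad(k^{-1})s}(z)$ for $k\in K$. Hence, for
$a,b\in\klie$,
\begin{equation}
\label{eq:dmu}
d\mu_b(\xi_{\imag a})=\la\xi_b,\xi_a\ra,\qquad
d\mu_b(\xi_a)=-\mu_{[a,b]}.
\end{equation}
Integrating the first identity we obtain, for $z\in X$ and
$s\in\klie$,
\begin{equation}
\label{eq:energy}
\mu_s(e^{\imag ts}\cdot z)=\mu_s(z)
+\int_0^t|\xi_s(e^{\imag\tau s}\cdot z)|^2\,d\tau.
\end{equation}

\subsection{The integral of the moment map}
We recall the construction of \cite{M1}. For $u\in\glie$ let $R_u$ be
the right invariant vector field on $G$ with flow $g\mapsto e^{tu}g$.
Given $x\in X$, define a one form $\sigma_x$ on $G$ by
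$$\sigma_x(R_{a+\imag b})(g)=\mu_b(g\cdot x),\qquad a,b\in\klie.$$
This form is closed. Indeed, $[R_u,R_v]=-R_{[u,v]}$, so
$d\sigma_x(R_a,R_b)=0$ and, by (\ref{eq:dmu}),
\begin{align*}
d\sigma_x(R_a,R_{\imag b})&=d\mu_b(\xi_a)+\mu_{[a,b]}=0,\\
d\sigma_x(R_{\imag a},R_{\imag b})
&=d\mu_b(\xi_{\imag a})-d\mu_a(\xi_{\imag b})=0,
\end{align*}
where functions on $X$ are evaluated at $g\cdot x$. Moreover
$\sigma_x$ vanishes on the fibers of $G\to\KG$, which are connected,
so it is the pullback of a closed form on $\KG$. As $\KG$ is simply
connected, the latter is $d\psi_x$ for a unique smooth function
$\psi_x:\KG\to\RR$ with $\psi_x([1])=0$. By construction
\begin{equation}
\label{eq:dpsi}
\frac{d}{dt}\,\psi_x([e^{\imag ts}g])=\mu_s(e^{\imag ts}g\cdot x)
\qquad(s\in\klie,\ g\in G).
\end{equation}
By (\ref{eq:energy}) this derivative is nondecreasing in $t$, so
$\psi_x$ is convex. Finally, right multiplication by $g$ pulls
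$\sigma_x$ back to $\sigma_{g\cdot x}$, whence
\begin{equation}
\label{eq:cocycle}
\psi_{g\cdot x}(p)=\psi_x(p\cdot g)-\psi_x([g])\qquad(p\in\KG).
\end{equation}

\subsection{The function $\lambda_x$}
Lemma \ref{lemma:slope} allows us to define
$$\lambda_x=(\psi_x)_{\infty}:\bd(\KG)\to\RR\cup\{\infty\}.$$
(In \cite{M2} one divides $\psi_x(\gamma(t))$ by $d(\gamma(t),[1])$
rather than by $t$. The limit is the same, since the two denominators
differ by a bounded amount.) Taking slopes in (\ref{eq:cocycle}) gives
\begin{equation}
\label{eq:equivariance}
\lambda_{g\cdot x}(y)=\lambda_x(y\cdot g),
\end{equation}
and (\ref{eq:dpsi}) and (\ref{eq:energy}) show that for a unit vector
$s\in\klie$
\begin{equation}
\label{eq:weight}
\lambda_x(e_s)=\lambda(x;s)=\mu_s(x)
+\int_0^{\infty}|\xi_s(e^{\imag\tau s}\cdot x)|^2\,d\tau.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}
\label{s:proof}

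For $z\in X$ let $K_z=K\cap G_z$, a compact group with Lie algebra
$\klie_z=\{s\in\klie\mid\xi_s(z)=0\}$. If $s\in\klie_z$ then
$\xi_{\imag s}(z)=0$, so $e^{\imag\tau s}$ fixes $z$ for all $\tau$.
Consequently, for any $0<t\leq\infty$,
\begin{equation}
\label{eq:vanishing}
\int_0^t|\xi_s(e^{\imag\tau s}\cdot z)|^2\,d\tau=0
\quad\Longleftrightarrow\quad s\in\klie_z.
\end{equation}

\subsection{Proofs of (1) and (2)}
The action of $G$ on $\bd(\KG)$ preserves geodesic connectedness, so
(1) is a consequence of (\ref{eq:equivariance}).

Suppose that $\mu(z)=\mu(g\cdot z)=0$, and write $g=ke^{\imag s}$ with
$k\in K$ and $s\in\klie$. By equivariance
$\mu(e^{\imag s}\cdot z)=0$. Then (\ref{eq:energy}) and
(\ref{eq:vanishing}), with $t=1$, give $s\in\klie_z$. Thus
$g\cdot z=k\cdot z$, which proves (2). When $g\in G_z$ this also shows
that $k\in K_z$, so
\begin{equation}
\label{eq:stabilizer}
\mu(z)=0\quad\Longrightarrow\quad G_z=K_z\exp(\imag\klie_z).
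\end{equation}

\subsection{Proofs of (3) and (4)}
If $x$ is analytically polystable, then Proposition
\ref{prop:minimum} applies to $\psi_x$, which therefore has a minimum
at some point $[g]$. By (\ref{eq:dpsi}) at $t=0$ we have
$\mu(g\cdot x)=0$.

Conversely, let $z\in G\cdot x$ satisfy $\mu(z)=0$. By
(\ref{eq:weight}) and (\ref{eq:vanishing}), for every unit vector
$s\in\klie$,
\begin{equation}
\label{eq:zeros}
\lambda_z(e_s)\geq 0,\quad\text{with equality if and only if }
s\in\klie_z.
\end{equation}
So if $e_s$ is a zero of $\lambda_z$ then so is $e_{-s}$, and these are
the ends of the geodesic $t\mapsto[e^{\imag ts}]$. Hence $z$ is
analytically polystable, and by (1) so is $x$. Furthermore $G_x$ is
conjugate to $G_z$, which by (\ref{eq:stabilizer}) is the
complexification of the compact group $K_z$ and is thus reductive.
This proves (4).

An analytically stable point is analytically polystable. In view of
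(4), each of the two conditions compared in (3) therefore implies that
$\mu$ vanishes at some $z\in G\cdot x$, and we may assume that such a
$z$ exists. By (1) and (\ref{eq:zeros}), $x$ is analytically stable if
and only if $\klie_z=0$. By (\ref{eq:stabilizer}) and the compactness
of $K_z$, this happens if and only if $G_z$, or equivalently $G_x$, is
finite. This proves (3) and completes the proof of the theorem. \qed

\begin{remark}
The same argument covers real reductive groups. Let $H\subset G$ be a
closed subgroup with $H=(H\cap K)\exp(\imag\mlie)$, where
$\imag\mlie=\Lie H\cap\imag\klie$. The orbit $N=[1]\cdot H\subset\KG$
is a totally geodesic Hadamard submanifold, whose geodesics are the
curves $[e^{\imag ts}h]$ with $h\in H$ and $s\in\mlie$ a unit vector.
Run the proof of (4) with $\psi_x|_N$ in place of $\psi_x$ and with $s$
ranging over $\mlie$. It shows that $H\cdot x$ contains a point $z$
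with $\mu(z)|_{\mlie}=0$ if and only if $\lambda_x\geq 0$ on $\bd N$
and every zero of $\lambda_x$ in $\bd N$ is joined to another by a
geodesic of $N$. This is the criterion of \cite{BW}, without its
growth assumption.
\end{remark}

\end{document}
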